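\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}

\title[Comparison of solutions to Kolmogorov equations]
{Comparison of solutions to Kolmogorov equations without Lyapunov functions or spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare nonnegative solutions to two stationary Kolmogorov equations on an arbitrary domain,
with no assumptions of recurrence or mixing. The relative error is bounded in terms of a scale invariant
integral of the difference of the coefficients, with a constant depending only on local data.
The diffusion matrices are of class VMO. If they coincide, measurability suffices and the bound is pointwise.
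For bounded drifts on $\mathbb{R}^d$, the existence of a probability solution survives all drift
perturbations of order $|x|^{-\alpha}$ precisely when $\alpha>d$.
For confining drifts and noise of intensity $\varepsilon$, the probability solution depends on the
coefficients with a Lipschitz constant $O(\varepsilon^{-d})$, however small the spectral gap,
and this order is attained.
\end{abstract}

\section{Introduction}

Estimates for the distance between probability solutions $\varrho_{\mu}$ and $\varrho_{\sigma}$ to the Kolmogorov equations
$$
\partial_{x_i}\partial_{x_j}\bigl(a^{ij}_{\mu}\varrho_{\mu}\bigr)-\partial_{x_i}\bigl(b^i_{\mu}\varrho_{\mu}\bigr)=0, \quad
\partial_{x_i}\partial_{x_j}\bigl(a^{ij}_{\sigma}\varrho_{\sigma}\bigr)-\partial_{x_i}\bigl(b^i_{\sigma}\varrho_{\sigma}\bigr)=0
$$
were obtained in \cite{BKSH14}, \cite{BRSH18}, and \cite{FM22} for coefficients with some Sobolev regularity.
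Recently Bogachev and Shaposhnikov \cite[Theorem 3.4]{BS} treated diffusion matrices of Dini mean oscillation.
For drifts of growth order $\beta$ with $\langle b(x),x\rangle\le\beta_1-\beta_2|x|^2$, and for $p>1$ and $k\ge1$, they proved that
\begin{multline}\label{old}
\|(1+|x|^k)(\varrho_{\mu}-\varrho_{\sigma})\|_{L^1(\mathbb{R}^d)}\le
C\|A_{\mu}-A_{\sigma}\|_{L^p(\varrho_{\sigma}\,dx)}
\\
+C\int_{\mathbb{R}^d}|b_{\mu}-b_{\sigma}|(1+|x|^{\beta+k})\varrho_{\sigma}\,dx.
\end{multline}

All these results use global information, such as a Lyapunov function, a functional inequality or a rate of mixing.
This information enters the constants, which become very large in the presence of metastability.
For instance, let $A_\mu=A_\sigma=\varepsilon I$, $V=(x_1^2-1)^2+x_2^2+\cdots+x_d^2$, $b_\sigma=-\nabla V$
and $b_\mu=b_\sigma+\varepsilon\nabla\phi$, where $\phi=\phi(x_1)$ increases from $0$ to $1$ on $[-1/2,1/2]$ and is constant
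on the two remaining rays. As $\varepsilon\to0$, the left side of \eqref{old} stays away from zero,
while the last integral is exponentially small. So $C\ge e^{c/\varepsilon}$.

For finite Markov chains there is a bound of another kind. By O'Cinneide's theorem \cite{OC}, the relative error
of the stationary distribution is controlled by the relative errors of the transition probabilities and the number of states,
with no condition number; see also \cite{TVW} and \cite{OGH}. This bound blows up when a diffusion is approximated on finer and finer grids.
Gao, Chun and Horowitz \cite{GCH} obtained response bounds for diffusions on the circle from the explicit formula for the density,
and observed that the discrete bounds of \cite{OGH} give nothing in the limit when $d\ge2$.

In this paper we obtain such a bound for Kolmogorov equations in every dimension.
Suppose that $A_\mu=A_\sigma$ is uniformly elliptic and measurable on a domain $\Omega$.
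Let $r(x)$ be a local length scale on which the drifts do not dominate the diffusion, so that $r|b_\mu|$ and $r|b_\sigma|$ are bounded.
We show that for every positive solution $\varrho_\sigma$ there is a solution $\varrho_\mu$ with
$$
\Bigl|\ln\frac{\varrho_\mu}{\varrho_\sigma}\Bigr|\le C\int_\Omega\|b_\mu-b_\sigma\|_{L^\infty(B(x,r(x)))}\,\frac{dx}{r(x)^{d-1}}
$$
(Theorem \ref{th1}). Nothing is assumed about the direction of the drifts or their growth near $\partial\Omega$ and infinity.
Theorem \ref{th2} allows different diffusion matrices of class VMO. On $\mathbb{R}^d$ with bounded drifts it gives, for every $p>1$,
\begin{equation}\label{new}
\|\varrho_\mu-\varrho_\sigma\|_{L^1(\mathbb{R}^d)}\le C\sum_Q\bigl\|\,|A_\mu-A_\sigma|+|b_\mu-b_\sigma|\,\bigr\|_{L^p(Q)},
\end{equation}
provided that the probability solution to one of the equations is unique.
Here $Q$ runs over the unit lattice cubes, and $C$ depends only on $d$, $p$, the ellipticity, the VMO modulus and the bound for the drifts.
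Estimates \eqref{old} and \eqref{new} do not imply each other: the weight $\varrho_\sigma$ is lost, but so is all dependence on the long time behavior.
Under the hypotheses of \cite{BS}, with the diffusion matrices multiplied by $\varepsilon$, we get the Lipschitz constant
$C\varepsilon^{-d}$ in place of an exponential one (Theorem \ref{th3}).

These results are sharp with respect to the drift. A perturbation of order $|x|^{-d}$ can destroy the probability solution,
and the factor $\varepsilon^{-d}$ cannot be improved in the class of measurable drifts (Theorem \ref{th4}).
It follows that $\varepsilon^d$ is the exact order of the interaction strength which guarantees uniqueness
for nonlinear Kolmogorov equations (Section 5).

The closest earlier result for differential operators known to us is Ancona's comparison theorem for Green functions \cite{An}.
It requires weak coercivity, a spectral assumption, and a radially integrable majorant for the distance between the operators.
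We need no coercivity, but integrate over the volume. For the related theory of perturbations by potentials, see \cite{GP}.

The main tool is a bound for the Poisson equation $Lu=\psi$ that does not see the spectral gap:
the invariant mass of a ball times the oscillation of $u$ on this ball is controlled by $\|\psi\|_{L^1(\varrho\,dx)}$ (Lemma \ref{lem2}).
The energy estimate on level sets behind it comes from the theory of equations with $L^1$ data \cite{BBG}.
We also borrow the doubling property of adjoint solutions \cite{FS}, the weighted mollification of coefficients \cite{Fi},
and differentiation along a segment of generators \cite{TVW}.
The examples use a lattice version of Osgood's curve of positive area \cite{Os}.

\section{Notation and terminology}

Throughout, $d\ge2$ and $\Omega\subset\mathbb{R}^d$ is a connected open set. For a function $\varrho\ge0$ we write $\varrho(E)=\int_E\varrho\,dx$.
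The exponent conjugate to $q$ is $q'$, and $W^{q,2}$ is the Sobolev class of functions with two derivatives in $L^q$.
For a Borel symmetric matrix $A$ and a Borel vector field $b$, both locally bounded, set
$$
L_{A,b}u={\rm tr}(AD^2u)+\langle b,\nabla u\rangle .
$$
If $\nu\ge0$ is a locally finite measure, the equation $L^*\varrho=-\nu$ means that $\varrho$ is locally integrable and
$\int\varrho L\varphi\,dx=-\int\varphi\,d\nu$ for all $\varphi\in C_0^\infty$. We then also write $L^*\varrho\le0$.
A nonnegative solution to $L^*\varrho=0$ with $\varrho(\Omega)=1$ is a probability solution.
We abbreviate $L_{A_\mu,b_\mu}$ and $L_{A_\sigma,b_\sigma}$ to $L_\mu$ and $L_\sigma$.

A \emph{scale function} is a function $r\colon\Omega\to(0,\infty)$ such that $|r(x)-r(y)|\le|x-y|/20$ and
the closed ball of radius $10r(x)$ about $x$ lies in $\Omega$. Put $B_x=B(x,r(x))$ and $tB_x=B(x,tr(x))$.
Then $1/2\le r(y)/r(x)\le3/2$ for $y\in10B_x$. By Fubini's theorem, for $g\ge0$,
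\begin{equation}\label{fub}
C(d)^{-1}\int_\Omega g\,dx\le\int_\Omega g(B_x)\,\frac{dx}{r(x)^d}\le C(d)\int_\Omega g\,dx .
\end{equation}
We use two conditions on the coefficients.

{\rm (E)} There is $\lambda>0$ such that $\lambda I\le A(x)\le\lambda^{-1}I$ and $r(x)|b(x)|\le\lambda^{-1}$.

{\rm (V)} There is an increasing function $\omega$ with $\omega(0+)=0$ such that, for all $x$ and $0<t\le1$, the mean oscillation
of $A$ on the ball $B=tB_x$ satisfies
$$
\frac1{|B|}\int_B\Bigl|A(y)-\frac1{|B|}\int_BA\,dz\Bigr|\,dy\le\omega(t).
$$

If $A$ is uniformly elliptic and $b$ is locally bounded, then (E) holds for a sufficiently small scale function.
If $A$ is locally of class VMO, for example continuous, then so does (V).
For $1<p\le\infty$ we measure the distance between $L_\mu$ and $L_\sigma$ by
$$
\mathcal{D}_p=\int_\Omega\delta_p(x)\,\frac{dx}{r(x)^d},\qquad
\delta_p(x)=|B_x|^{-1/p}\bigl\|\,|A_\mu-A_\sigma|+r(x)|b_\mu-b_\sigma|\,\bigr\|_{L^p(B_x)} .
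$$

We use the maximum principle and the Krylov--Safonov Harnack inequality for solutions of class $W^{d,2}$
\cite[Theorem 9.1, Corollary 9.25]{GT}. Their constants do not depend on the regularity of $A$.
We also use the $L^q$ theory for elliptic $A$ of class VMO and bounded $b$ (see \cite{CFL} and \cite[Chapter 11]{Kr}).
For $1<q<\infty$ and a smooth bounded domain $D$, it says that $L$ is an isomorphism of $W^{q,2}(D)\cap W^{q,1}_0(D)$ onto $L^q(D)$,
and that the interior $W^{q,2}$-estimate holds. The constants depend only on $d$, $q$, the domains, the ellipticity, the VMO modulus and $\sup|b|$.

Finally, we recall Condition (H) of \cite{BS} on $\mathbb{R}^d$. It requires that $\lambda I\le A\le\lambda^{-1}I$,
that the supremum $\omega_A(t)$ of the mean oscillations of $A$ on balls of radius $t$ satisfy $\int_0^1\omega_A(t)t^{-1}dt<\infty$, and that
$$
\langle b(x),x\rangle\le\beta_1-\beta_2|x|^2,\qquad |b(x)|\le\beta_3(1+|x|)^\beta
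$$
with $\beta\ge1$ and $\beta_1,\beta_2,\beta_3>0$. Then $A$ is uniformly continuous, and there is a unique probability solution $\varrho$
\cite[Corollary 4.8]{BRSH23}. For all $j$ we have $(1+|x|)^j\varrho\in L^1\cap L^{d/(d-1)}$ \cite[Lemma 3.3]{BS}.
By \cite[Theorem 3.2]{BS}, for $q>d$, $k\ge1$ and $\psi\in C_b(\mathbb{R}^d)$ with $\int\psi\varrho\,dx=0$,
the equation $L_{A,b}u=\psi$ has a solution $u\in W^{q,2}_{loc}$ such that
\begin{equation}\label{growth}
|u|\le C(1+|x|^k),\qquad |\nabla u|\le C(1+|x|^{k+\beta}),\qquad (1+|x|)^{-j}D^2u\in L^q(\mathbb{R}^d)
\end{equation}
for some $j$ and $C$. We use these facts, and \eqref{old}, only qualitatively.

\section{Main results}

We begin with three local properties of nonnegative solutions.

\begin{lemma}\label{lem1}
Let $L=L_{A,b}$ satisfy {\rm (E)} on an open set $U\subset\Omega$, and let $\varrho\ge0$, $L^*\varrho\le0$ in $U$.

{\rm (i)} If $10B_x\subset U$, then $\varrho(9B_x)\le C(d,\lambda)\varrho(B_x)$.

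{\rm (ii)} Let $\overline U$ be compact in $\Omega$, $q>d$ and $\varrho\in L^{q'}(U)$. If $w\in W^{q,2}(U)\cap C(\overline U)$
and $w\le0$ on $\partial U$, then
$$
\int_{\{w>0\}}\varrho\,Lw\,dx\le0 .
$$

{\rm (iii)} If {\rm (V)} holds, $L^*\varrho=0$ and $10B_x\subset U$, then for every $q<\infty$
$$
|B_x|^{-1/q}\|\varrho\|_{L^q(B_x)}\le C(d,q,\lambda,\omega)|B_x|^{-1}\varrho(2B_x).
$$
\end{lemma}
\begin{proof}
In (i) and (iii) we rescale so that $B_x=B(0,1)$. Then $|b|\le2/\lambda$ on $B(0,10)$.

(i) Let $\varphi(z)=(90-|z|^2)_+^n$. If $n=n(d,\lambda)$ is large, then $L\varphi\ge0$ for $|z|\ge1$, and $L\varphi\ge1$ for $1\le|z|\le9$.
Also $|L\varphi|\le C$. It remains to use the inequality $\int\varrho L\varphi\,dz\le0$.

(ii) Take smooth convex functions $\Psi_n$ which vanish on $(-\infty,1/n]$ and have $\Psi_n'=1$ on $[2/n,\infty)$.
The function $\Psi_n(w)\ge0$ belongs to $W^{q,2}$ and has compact support in $U$. By mollification it is an admissible test function.
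Since $L\Psi_n(w)\ge\Psi_n'(w)Lw$, we get $\int\Psi_n'(w)\varrho Lw\,dx\le0$. Now let $n\to\infty$.

(iii) We know that $\varrho\in L^{d/(d-1)}_{loc}$ \cite[Corollary 1.5.3]{BKRS}. Let $1\le R_1<R_2\le2$, and let
$\zeta\in C_0^\infty(B(0,R_2))$ equal $1$ on $B(0,R_1)$. For bounded $g$ supported in $B(0,R_1)$, solve $Lw=g$ in $B(0,2)$
with zero boundary values. Testing the equation with $\zeta w$ gives
$$
\int g\varrho\,dz=-\int\bigl(wL\zeta+2\langle A\nabla\zeta,\nabla w\rangle\bigr)\varrho\,dz .
$$
If $1\le q_1<q_2<\infty$ and $1/q_1-1/q_2<1/d$, then $\|w\|_{W^{q_1',1}}\le C\|w\|_{W^{q_2',2}}\le C\|g\|_{L^{q_2'}}$.
Hence $\|\varrho\|_{L^{q_2}(B(0,R_1))}\le C\|\varrho\|_{L^{q_1}(B(0,R_2))}$. Finitely many such steps, starting from $q_1=1$, prove (iii).
\end{proof}

Assertion (i) also applies to the scale functions $\tau r$ with $0<\tau\le1$.
Since $\Omega$ is connected, a nonzero $\varrho\ge0$ with $L^*\varrho\le0$ in $\Omega$ therefore has positive mass on every ball.

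The next lemma is the key step. Its constant does not depend on the regularity of~$A$.

\begin{lemma}\label{lem2}
Let $B=B_x$, $r=r(x)$, $q>d$. Suppose that on $10B$ the operator $L=L_{A,b}$ satisfies {\rm (E)} and $A$ is of class VMO.
Let $0\le\varrho\in L^{q'}(3B)$, $L^*\varrho\le0$ in $3B$, and let $u\in W^{q,2}(3B)$ have bounded $Lu$. Assume that
\begin{equation}\label{level}
\int_{3B}\chi(u)\langle A\nabla u,\nabla u\rangle\varrho\,dz\le F\int_{\mathbb{R}}\chi(t)\,dt
\end{equation}
for all integrable $\chi\in C_b(\mathbb{R})$, $\chi\ge0$. Put $F_1=F+\varrho(3B)\sup_{3B}|Lu|$. Then
\begin{equation}\label{key}
\varrho(2B)\osc_{2B}u\le Cr^2F_1,\qquad \int_B|\nabla u|\varrho\,dz\le CrF_1,\qquad C=C(d,\lambda).
\end{equation}
\end{lemma}
\begin{proof}
By scaling, let $B=B(0,1)$. Write $M=\osc_{2B}u$ and $\kappa=\sup_{3B}|Lu|$.
For large $\alpha=\alpha(\lambda)$ the function $\phi(z)=e^{6\alpha}-e^{\alpha(z_1+3)}$ satisfies
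$0\le\phi\le C_1=e^{6\alpha}$ and $L\phi\le-1$ on $3B$.
The first inequality in \eqref{key} is obvious if $M\le4C_1\kappa$, so assume that $M>4C_1\kappa$.

For $c\in\mathbb{R}$ and $\eta>0$ let $\Phi(t)=\sqrt{(t-c)^2+\eta^2}$. Then $|\Phi'|\le1$, $\Phi''\ge0$, $\int\Phi''dt=2$, and
$$
L\Phi(u)=\Phi''(u)\langle A\nabla u,\nabla u\rangle+\Phi'(u)Lu\ge-\kappa .
$$
Let $w\in W^{q,2}(3B)$ solve $Lw=0$ with the boundary values $\Phi(u)$.
By the maximum principle, $w\ge0$ and $\Phi(u)\le w+\kappa\phi$. Hence $\sup_{2B}w\ge M/2-C_1\kappa\ge M/4$.
Harnack's inequality gives $w\ge c_1M$ on $2B$, where $c_1=c_1(d,\lambda)>0$.

Now choose $\eta=c_1M/4$ and set
$$
E_c=\{z\in2B\colon |u(z)-c|\le\eta\},\qquad m=\frac{c_1M}{2C_1},\qquad v=w-\Phi(u)-m\phi .
$$
Then $v\le0$ on the boundary of $3B$. On $E_c$ we have $\Phi(u)\le\sqrt2\,\eta<c_1M/2$, so $v>0$ there.
Since $Lv\ge m-L\Phi(u)$, Lemma \ref{lem1}(ii) and \eqref{level} yield
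$$
m\varrho(E_c)\le\int_{\{v>0\}}\varrho\,L\Phi(u)\,dz\le2F+\kappa\varrho(3B).
$$
The ball $2B$ is covered by at most $2/c_1+1$ sets $E_c$. Summing over them, we obtain $M\varrho(2B)\le CF_1$.

Letting $\chi$ decrease to the indicator of $[\inf_Bu,\sup_Bu]$ in \eqref{level}, we get $\lambda\int_B|\nabla u|^2\varrho\,dz\le FM$.
By the Cauchy inequality, the square of $\int_B|\nabla u|\varrho\,dz$ is at most $\lambda^{-1}FM\varrho(B)\le CF_1^2$.
\end{proof}

Under Condition (V) the oscillation also controls the second derivatives. From now on
$$
q=\max\{d+1,2p'\},\qquad L'=L_\mu-L_\sigma .
$$
Let $L$ and $\widetilde L$ satisfy (E) and (V), and let $\varrho\ge0$, $\widetilde L^*\varrho=0$ in $10B_x$.
Apply H\"older's inequality, using $1/p+2/q\le1$, the interior $W^{q,2}$-estimate for $u-u(x)$, and Lemma \ref{lem1}(iii). This gives
\begin{equation}\label{second}
\int_{B_x}|L'u|\varrho\,dz\le C\delta_p(x)\Bigl(r(x)^{-2}\osc_{2B_x}u+\sup_{2B_x}|Lu|\Bigr)\varrho(2B_x)
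\end{equation}
for $u\in W^{q,2}(2B_x)$, with $C=C(d,p,\lambda,\omega)$.

We first compare solutions in a bounded subdomain.

\begin{lemma}\label{lem3}
Let $D$ be a smooth domain with compact closure in $\Omega$. Let $K\subset D$ be a compact set such that $10B_x\subset D$ whenever $B_x$ meets $K$.
Suppose that $L_\mu$ and $L_\sigma$ satisfy {\rm (E)} near $\overline D$ and coincide outside $K$.
Let $0\le\varrho_0\in L^{q'}(D)$ and $L_\sigma^*\varrho_0=-\nu\le0$ in $D$. Assume one of the following:

{\rm (a)} $p=\infty$ and $A_\mu=A_\sigma$ is continuous;

{\rm (b)} $\nu=0$ and both matrices satisfy {\rm (V)}.

\noindent Then there is a nonnegative solution $\varrho_1$ to $L_\mu^*\varrho_1=-\nu$ in $D$, independent of the choice of $r$, such that
\begin{equation}\label{cell}
\int_{B_y}|\varrho_1-\varrho_0|\,dz\le\bigl(e^{C\mathcal{D}_p}-1\bigr)\varrho_0(B_y),\qquad
\varrho_1(B_y)\ge e^{-C\mathcal{D}_p}\varrho_0(B_y)
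\end{equation}
whenever $10B_y\subset D$. Here $C=C(d,\lambda)$ in case {\rm (a)} and $C=C(d,p,\lambda,\omega)$ in case {\rm (b)}.
\end{lemma}
\begin{proof}
Let $X=W^{q,2}(D)\cap W^{q,1}_0(D)$ and $L_t=L_\sigma+tL'$ for $0\le t\le1$. The operators $L_t$ satisfy the same conditions as $L_\sigma$.
The inverses $G_t=(-L_t)^{-1}\colon L^q(D)\to X$ preserve positivity and are continuously differentiable in $t$, with derivative $G_tL'G_t$.

Consider the bounded functional $J(w)=-\int_D\varrho_0L_\sigma w\,dz$ on $X$.
Since $L_\sigma w=0$ almost everywhere on $\{w=0\}$, Lemma \ref{lem1}(ii) shows that $J(w)\ge0$ for $w\ge0$.
Define $\varrho_t\in L^{q'}(D)$ by
$$
\int_Df\varrho_t\,dz=J(G_tf),\qquad f\in L^q(D).
$$
For $t=0$ this gives back $\varrho_0$. Moreover, $\varrho_t\ge0$ and
\begin{equation}\label{dual}
-\int_D\varrho_tL_tw\,dz=J(w),\qquad w\in X .
\end{equation}
In particular, $L_t^*\varrho_t=-\nu$ in $D$.

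Fix $y$ with $10B_y\subset D$, a function $f$ with $|f|\le1_{B_y}$, and $t\in[0,1]$. Put $u=G_tf$ and $F=\varrho_t(B_y)$. Then
$$
\frac{d}{dt}\int_Df\varrho_t\,dz=J(G_tL'u)=\int_D\varrho_tL'u\,dz .
$$
Given $\chi$ as in Lemma \ref{lem2}, define $\Phi$ by $\Phi''=\chi$ and $\Phi(0)=\Phi'(0)=0$.
Then $0\le\Phi(u)\in X$ and $|\Phi'|\le\int\chi$. By \eqref{dual} and the positivity of $J$,
$$
\int_D\chi(u)\langle A_t\nabla u,\nabla u\rangle\varrho_t\,dz\le\int_D\Phi'(u)f\varrho_t\,dz\le F\int_{\mathbb{R}}\chi .
$$
Thus \eqref{level} holds, with the same $F$, on every ball $B_x$ meeting $K$.

If $3B_x$ meets $B_y$, then $r(x)\le\frac{21}{17}r(y)$ and $3B_x\subset9B_y$, so that $\varrho_t(3B_x)\le CF$ by Lemma \ref{lem1}(i).
Otherwise $L_tu=0$ on $3B_x$. In either case $F_1\le CF$. Therefore
$$
\int_{B_x}|L'u|\varrho_t\,dz\le C\delta_p(x)F .
$$
In case (a) this follows from the second inequality in \eqref{key}, and in case (b) from the first one and \eqref{second}.
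Integrating in $x$ by means of \eqref{fub}, we arrive at
$$
\Bigl|\frac{d}{dt}\int_Df\varrho_t\,dz\Bigr|\le C\mathcal{D}_p\,\varrho_t(B_y).
$$
For $f=1_{B_y}$, Gronwall's inequality gives $e^{-C\mathcal{D}_pt}\varrho_0(B_y)\le\varrho_t(B_y)\le e^{C\mathcal{D}_pt}\varrho_0(B_y)$.
Then the choice $f=1_{B_y}\,{\rm sign}(\varrho_1-\varrho_0)$ completes the proof of \eqref{cell}.
\end{proof}

To exhaust $\Omega$, take increasing compact sets $K_n$ whose interiors cover $\Omega$ and put
$$
\theta_n(x)=\bigl(1-{\rm dist}(x,K_n)/r(x)\bigr)_+ .
$$
Then $\theta_n=1$ on $K_n$, $|\nabla\theta_n|\le2/r$, and $\theta_n$ has compact support in $\Omega$.
Choose smooth domains $D_n$ as in Lemma \ref{lem3} for $K={\rm supp}\,\theta_n$.

Here is our first main result.

\begin{theorem}\label{th1}
Suppose that $A_\mu=A_\sigma=A$ is Borel measurable, that $L_\mu$ and $L_\sigma$ satisfy {\rm (E)} on $\Omega$, and that $\mathcal{D}_\infty<\infty$.
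Let $\nu\ge0$ be a locally finite measure. Then for every nonnegative solution $\varrho_\sigma$ to $L_\sigma^*\varrho_\sigma=-\nu$
there is a solution $\varrho_\mu$ to $L_\mu^*\varrho_\mu=-\nu$ such that almost everywhere
$$
e^{-C\mathcal{D}_\infty}\varrho_\sigma\le\varrho_\mu\le e^{C\mathcal{D}_\infty}\varrho_\sigma ,\qquad C=C(d,\lambda).
$$
\end{theorem}
\begin{proof}
We may assume that $\varrho_\sigma$ is not zero. Write $v=b_\mu-b_\sigma$.
Let $g_n$ be a smooth probability density which is positive exactly on $B(0,\tau_n)$, where $\tau_n\le1/n$ and $\tau_n\le r/2$ near $\overline{D}_n$.
Then $\varrho^n=\varrho_\sigma*g_n$ is smooth and positive near $\overline{D}_n$. Set
$$
A^n=\frac{(A\varrho_\sigma)*g_n}{\varrho^n},\qquad b^n=\frac{(b_\sigma\varrho_\sigma)*g_n}{\varrho^n},\qquad
v^n=\theta_n\frac{(v\varrho_\sigma)*g_n}{\varrho^n}.
$$
We have $L_{A^n,b^n}^*\varrho^n=-\nu*g_n$. The pairs $(A^n,b^n)$ and $(A^n,b^n+v^n)$ satisfy (E) for every scale function $\widetilde r\le r/2$.
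Case (a) of Lemma \ref{lem3} provides a solution $\widehat\varrho^{\,n}$ in $D_n$ to
$L_{A^n,b^n+v^n}^*\widehat\varrho^{\,n}=-\nu*g_n$.

Fix $y\in D_n$ and $\eta>0$, and use the scale function
$$
\widetilde r(x)=\min\bigl\{r(x)/2,\ (|x-y|+\eta)/20\bigr\}.
$$
Let $v^*(x)=\|v\|_{L^\infty(B_x)}$. The quantity $\mathcal{D}_\infty$ for the mollified pairs and the function $\widetilde r$ does not exceed
$$
2^{d-1}\mathcal{D}_\infty+20^{d-1}\int_{\{x\colon|x-y|<10r(x)\}}\frac{v^*(x)}{|x-y|^{d-1}}\,dx .
$$
For almost every $z$ we have $v^*\ge|v(z)|$ on $\frac12B_z$. Hence $r|v|\le C\mathcal{D}_\infty$ almost everywhere, and $rv^*\le C\mathcal{D}_\infty$.
In the last integral $r(x)$ is comparable with $r(y)$, so this integral is at most $C\mathcal{D}_\infty$, uniformly in $y$ and $\eta$.

For small $\eta$, inequalities \eqref{cell} thus show that the ratio of the masses of $\widehat\varrho^{\,n}$ and $\varrho^n$ on $B(y,\eta/20)$
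lies between $e^{-C\mathcal{D}_\infty}$ and $e^{C\mathcal{D}_\infty}$. By Lebesgue's differentiation theorem,
the same bounds hold almost everywhere in $D_n$ for $h_n=\widehat\varrho^{\,n}/\varrho^n$.

Extend $h_n$ by $1$ outside $D_n$. A subsequence converges weak-$*$ in $L^\infty(\Omega)$ to a function $h$ obeying the same bounds.
For $\varphi\in C_0^\infty(\Omega)$ and large $n$,
$$
\int h_n\Bigl[{\rm tr}\bigl(((A\varrho_\sigma)*g_n)D^2\varphi\bigr)+\langle(b_\mu\varrho_\sigma)*g_n,\nabla\varphi\rangle\Bigr]dx
=-\int\varphi\,(\nu*g_n)\,dx .
$$
The expression in square brackets converges to $\varrho_\sigma L_\mu\varphi$ in $L^1$. Hence $\varrho_\mu=h\varrho_\sigma$ is the required solution.
\end{proof}

Taking for $\nu$ a Dirac measure, we see that the minimal Green functions of the two operators, when they exist, are comparable with the same constants.

Our second main result allows different diffusion matrices.

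\begin{theorem}\label{th2}
Suppose that $L_\mu$ and $L_\sigma$ satisfy {\rm (E)} and {\rm (V)} on $\Omega$, and that $\mathcal{D}_p<\infty$ for some $p\in(1,\infty]$.
Then for every nonnegative solution $\varrho_\sigma$ to $L_\sigma^*\varrho_\sigma=0$ there is a nonnegative solution $\varrho_\mu$
to $L_\mu^*\varrho_\mu=0$ such that for all $y\in\Omega$
$$
\int_{B_y}|\varrho_\mu-\varrho_\sigma|\,dx\le\bigl(e^{C\mathcal{D}_p}-1\bigr)\varrho_\sigma(B_y),\qquad
\varrho_\mu(B_y)\ge e^{-C\mathcal{D}_p}\varrho_\sigma(B_y),
$$
where $C=C(d,p,\lambda,\omega)$.
\end{theorem}
\begin{proof}
The operators $L_\sigma+\theta_nL'$ satisfy (E), and they satisfy (V) with the modulus $C(\omega(t)+t)$.
Their distances from $L_\sigma$ do not exceed $\mathcal{D}_p$. By Lemma \ref{lem1}(iii) we have $\varrho_\sigma\in L^{q'}(D_n)$.
Case (b) of Lemma \ref{lem3} gives solutions $\varrho^n$ in $D_n$ for which \eqref{cell} holds with $\varrho_0=\varrho_\sigma$.
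Note that $L_\mu^*\varrho^n=0$ in the interior of $K_n$.
By \eqref{cell} and Lemma \ref{lem1}(iii), the functions $\varrho^n$ are locally bounded in $L^2$.
A weak limit of a subsequence solves $L_\mu^*\varrho_\mu=0$ and inherits both inequalities.
\end{proof}

\begin{corollary}\label{cor}
Assume the hypotheses of Theorem {\rm\ref{th1}} with $p=\infty$, or those of Theorem {\rm\ref{th2}}.

{\rm (i)} The equation $L_\mu^*\varrho=0$ has a probability solution if and only if $L_\sigma^*\varrho=0$ has one.

{\rm (ii)} If the probability solution to one of these equations is unique, then their probability solutions satisfy
$\|\varrho_\mu-\varrho_\sigma\|_{L^1(\Omega)}\le C\mathcal{D}_p$, with $C$ depending on the same quantities as in the theorems.

{\rm (iii)} In the case of Theorem {\rm\ref{th1}}, if one of the equations has exactly one probability solution, then so does the other,
and $|\ln(\varrho_\mu/\varrho_\sigma)|\le C\mathcal{D}_\infty$.
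\end{corollary}
\begin{proof}
Let $\varrho_\sigma$ be a probability solution, and let $\widehat\varrho$ be the solution to $L_\mu^*\widehat\varrho=0$ given by the theorems.
It is not zero, and \eqref{fub} gives $\|\widehat\varrho-\varrho_\sigma\|_{L^1}\le C(e^{C\mathcal{D}_p}-1)$.
Normalizing $\widehat\varrho$ at most doubles this distance. The distance between probability densities never exceeds $2$,
and the roles of $\mu$ and $\sigma$ are symmetric. This proves (i) and (ii).

In (iii), let $\varrho_\sigma$ be unique. By Theorem \ref{th1}, every probability solution $\varrho$ for $L_\mu$ is comparable with a multiple of $\varrho_\sigma$,
whence $|\ln(\varrho/\varrho_\sigma)|\le2C\mathcal{D}_\infty$. So any two such solutions satisfy $\varrho_1\ge c\varrho_2$ with a fixed $c>0$.
Let $t$ be the largest number with $\varrho_1\ge t\varrho_2$. If $t<1$, then $(\varrho_1-t\varrho_2)/(1-t)$ is a probability solution,
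hence it is at least $c\varrho_2$. This contradicts the choice of $t$. Thus $\varrho_1=\varrho_2$.
\end{proof}

For $\Omega=\mathbb{R}^d$ and $r=1$, assertion (ii) gives \eqref{new}. Some uniqueness assumption is needed there, as the case $L_\mu=L_\sigma$ shows.

We now turn to small noise. In the next theorem the perturbation need not decay at infinity.

\begin{theorem}\label{th3}
Let $(A_\mu,b_\mu)$ and $(A_\sigma,b_\sigma)$ satisfy Condition {\rm (H)}. For $0<\varepsilon\le1$ let $\varrho_\mu^\varepsilon$ and
$\varrho_\sigma^\varepsilon$ be the probability solutions for the pairs $(\varepsilon A_\mu,b_\mu)$ and $(\varepsilon A_\sigma,b_\sigma)$.
Then for $k\ge1$ and $1<p\le\infty$
$$
\|(1+|x|^k)(\varrho_\mu^\varepsilon-\varrho_\sigma^\varepsilon)\|_{L^1(\mathbb{R}^d)}\le
\frac{C}{\varepsilon^{d}}\,\bigl\|e^{-|x|}\bigl(|A_\mu-A_\sigma|+|b_\mu-b_\sigma|\bigr)\bigr\|_{L^p(\mathbb{R}^d)},
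$$
where $C$ depends only on $d$, $k$, $p$ and the quantities in {\rm (H)}.
\end{theorem}
\begin{proof}
Let $(A_t,b_t)=(1-t)(A_\sigma,b_\sigma)+t(A_\mu,b_\mu)$ and $L_t=L_{A_t,\,b_t/\varepsilon}$. Put $L'=L_1-L_0$, and let $\varrho_t$ be the probability solution for $L_t$.
For the scale function
$$
r(x)=\frac{\varepsilon}{20\beta}(1+|x|)^{-\beta}
$$
the operators $L_t$ satisfy (E) and (V) uniformly in $\varepsilon$ and $t$. All constants $C$ below are independent of $\varepsilon$ and $t$.

The function $V=\exp(\kappa|x|^2/\varepsilon)$ with $\kappa=\lambda\beta_2/4$ satisfies $L_tV\le e^{C/\varepsilon}-V$.
Therefore (see \cite[Section 2.3]{BKRS})
\begin{equation}\label{tail}
\int_{\mathbb{R}^d}e^{\kappa|x|^2/\varepsilon}\varrho_t\,dx\le e^{C/\varepsilon}.
\end{equation}
It follows that the moments of $\varrho_t$ are bounded uniformly in $\varepsilon$, and that a fixed ball has mass at least $1/2$.
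Hence some $B_x$ with $|x|\le C$ has mass at least $\varepsilon^d/C$.
Applying Lemma \ref{lem1}(i) along a chain of at most $C(R)/\varepsilon$ balls, we find that
\begin{equation}\label{low}
\varrho_t(B_x)\ge e^{-C(R)/\varepsilon}\quad\hbox{if }|x|\le R .
\end{equation}

Fix $t$ and $\varphi\in C_0^\infty(\mathbb{R}^d)$ with $|\varphi|\le1+|x|^k$. Let $u$ solve
$L_tu=\psi=\varphi-\int\varphi\varrho_t\,dx$ and satisfy \eqref{growth}. Note that $|\psi|\le C(1+|x|^k)$.
By \eqref{growth} and the integrability of $\varrho_s$ recalled in Section 2, we can use standard cut-off functions to get
$\int\varrho_sL_su\,dx=0$ for all $s\in[0,1]$. In the same way $\int\varrho_tL_t\Phi(u)\,dx=0$, where $\Phi$ is as in the proof of Lemma \ref{lem3}.
The first identity gives
\begin{equation}\label{resp}
\int_{\mathbb{R}^d}\varphi(\varrho_s-\varrho_t)\,dx=(t-s)\int_{\mathbb{R}^d}\varrho_sL'u\,dx .
\end{equation}
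The second gives \eqref{level} for $\varrho_t$ with $F=\int|\psi|\varrho_t\,dx\le C$. So by Lemma \ref{lem2}
\begin{equation}\label{near}
r(x)^{-2}\varrho_t(2B_x)\osc_{2B_x}u\le C(1+|x|^k)\quad\hbox{for all }x .
\end{equation}

For large $|x|$ we need another bound. Choose $R_0$, independent of $\varepsilon$, such that $L_t|x|^{2k}\le-(1+|x|^k)$ for $|x|\ge R_0$.
By \eqref{low} and \eqref{near}, the oscillation of $u$ on $B(0,R_0)$ is at most $e^{C/\varepsilon}$.
For a suitable $C$, the functions $\pm(u-u(0))-C|x|^{2k}$ are subsolutions for $|x|>R_0$, and they tend to $-\infty$ at infinity.
The maximum principle gives
$$
|u(x)-u(0)|\le e^{C/\varepsilon}+C|x|^{2k}.
$$
Consider
$$
\Theta(x)=\Bigl(r(x)^{-2}\osc_{2B_x}u+\sup_{2B_x}|\psi|\Bigr)\varrho_s(2B_x).
$$
The last bound and \eqref{tail} show that
$$
\Theta(x)\le C\varepsilon^{-2}(1+|x|)^{2\beta+2k}\exp\bigl((C-\kappa(|x|-1)^2)/\varepsilon\bigr)\le Ce^{-2|x|}\quad\hbox{if }|x|>R,
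$$
where $R$ is large and independent of $\varepsilon$.

For fixed $\varepsilon$, the map $s\mapsto\varrho_s$ is uniformly continuous in $L^1$ by \eqref{old}.
In view of \eqref{low}, there is $\eta(\varepsilon)>0$ such that $\varrho_s(2B_x)\le2\varrho_t(2B_x)$ whenever $|x|\le R$ and $|s-t|\le\eta(\varepsilon)$.
For such $s$, estimate \eqref{near} shows that $\Theta(x)\le Ce^{-2|x|}$ for $|x|\le R$ as well.

Let $\delta_p$ refer to $L_0$ and $L_1$, and denote by $\Delta$ the norm on the right side of the desired inequality.
Since $r\le\varepsilon$, we have $\|e^{-|x|}\delta_p\|_{L^p}\le C\Delta$ by \eqref{fub}.
Now \eqref{fub}, \eqref{second} and H\"older's inequality yield
$$
\int_{\mathbb{R}^d}|L'u|\varrho_s\,dx\le C\int_{\mathbb{R}^d}\delta_p\,\Theta\,\frac{dx}{r^d}
\le\frac{C}{\varepsilon^d}\int_{\mathbb{R}^d}\delta_p(1+|x|)^{\beta d}e^{-2|x|}\,dx\le\frac{C\Delta}{\varepsilon^d}.
$$
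Taking the supremum over $\varphi$ in \eqref{resp}, we obtain
$\|(1+|x|^k)(\varrho_s-\varrho_t)\|_{L^1}\le C\varepsilon^{-d}\Delta|s-t|$ for $|s-t|\le\eta(\varepsilon)$.
It remains to sum over a fine partition of $[0,1]$.
\end{proof}

\section{Sharpness of the estimates}

In this section $A=I$. We construct a drift which keeps the diffusion near a curve filling a positive fraction of the volume.
A small perturbation directed along the curve then accumulates over its whole length.

\begin{lemma}\label{lem4}
There exist a polygonal curve $\gamma\colon[0,\infty)\to\mathbb{R}^d$ parametrized by arc length, a locally Lipschitz function $S\ge0$ on $\mathbb{R}^d$,
and numbers $C,a>0$ such that for all $s,t\ge0$ and almost all $x$
\begin{gather}
|\gamma(s)|\le C(1+s)^{1/d},\qquad |s-t|\le Ce^{a|\gamma(s)-\gamma(t)|},\label{curve}\\
|\nabla S(x)|\le CS(x),\qquad |S(x)-s|+|\nabla S(x)|\le Ce^{5a|x-\gamma(s)|}.\label{ext}
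\end{gather}
\end{lemma}
\begin{proof}
Let $P(0)=0,P(1),P(2),\dots$ be Peano's enumeration of $\{0,1,2,\dots\}^d$ (see \cite{Pe}).
Consecutive points are nearest neighbors, and each block of indices $j3^{kd}\le n<(j+1)3^{kd}$ fills a triadic cube of side $3^k$.
Apply to every coordinate the map
$$
\Psi(m)=\sum_{i\ge0}\lfloor m/3^i\rfloor\le3m/2,
$$
and join the resulting points successively by segments. This is the curve $\gamma$.
All its edges have length at least $1$, which gives the first inequality in \eqref{curve}.

Fix $k\ge1$. The intervals $[\Psi(j3^k),\Psi((j+1)3^k-1)]$, $j\ge0$, and the gaps between them have lengths at least $k$.
Call the products of these intervals boxes. The curve visits each box once.
Consecutive boxes are joined by one edge, a bridge, along which one coordinate crosses a gap and the others stay in intervals.
The length of the $n$th edge is at most the number of $i\ge0$ for which $3^{id}$ divides $n$.
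Hence the arc inside a box has length at most $2\cdot3^{kd}$.

Suppose that $|\gamma(s)-\gamma(t)|<k/2$. In each coordinate, the two points lie in one interval, in one gap, or in a gap and an adjacent interval.
If they lie in one gap in some coordinate, then they are on the same bridge, and $|s-t|<k/2$.
Otherwise, moving each of them along its bridge, if any, by less than $k/2$, we get two points of one box.
In all cases $|s-t|\le2\cdot3^{kd}+k$. The choice $k=\lfloor2|\gamma(s)-\gamma(t)|\rfloor+1$ completes the proof of \eqref{curve}, with $a=d\ln9$.

Let $\pi_x$ be the probability measure on $[0,\infty)$ with density proportional to $e^{-4a|x-\gamma(t)|}$, and let $S(x)$ be its mean.
By \eqref{curve}, the set $\{t\colon|x-\gamma(t)|\le R\}$ has measure at most $Ce^{2aR}$. Hence $\int_0^\infty e^{-3a|x-\gamma(t)|}dt\le C$.
Since $\gamma$ has unit speed, $\int_0^\infty e^{-4a|x-\gamma(t)|}dt\ge C^{-1}e^{-4a|x-\gamma(s)|}$ for every $s$.
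Using \eqref{curve} once more, we get
$$
\int|t-s|\,\pi_x(dt)\le Ce^{a|x-\gamma(s)|}\int e^{a|x-\gamma(t)|}\pi_x(dt)\le Ce^{5a|x-\gamma(s)|}.
$$
Finally, $\nabla S(x)$ equals $-4a$ times the $\pi_x$-covariance of $t$ and the unit vector $(x-\gamma(t))/|x-\gamma(t)|$.
So $|\nabla S(x)|\le8a\int|t-s|\,\pi_x(dt)$ for every $s\ge0$. This proves \eqref{ext}, the first inequality being the case $s=0$.
\end{proof}

For a large number $\Lambda$ and $N\in[1,\infty]$, let $g$ be the probability density proportional to $\exp(-\Lambda|z|-\Lambda|z|^2/N)$.
Write $\mathsf{E}_sf=\int f(\gamma(s)+z)g(z)\,dz$.
The mean of a radially increasing function with respect to $g$ is largest for $N=\infty$.
Hence, uniformly in $N$, we have $\int|z|^2g\,dz\le C\Lambda^{-2}$, and $\int_{|z|>1}e^{20a|z|}g\,dz\to0$ as $\Lambda\to\infty$.
For a log-concave measure, the Poincar\'e constant is at most an absolute constant times the second moment \cite{Bob}. Thus
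\begin{equation}\label{poin}
\mathsf{E}_s(f-\mathsf{E}_sf)^2\le C\Lambda^{-2}\,\mathsf{E}_s|\nabla f|^2 .
\end{equation}
We use two sets of data:

(1) $N=\infty$, $\mathcal{I}=[0,\infty)$, $m(s)=(1+s)^2$, $\alpha(s)=(1+s)^{-1}$, $\phi=4\ln(1+S)$;

(2) $N<\infty$, $\ell=N^d$, $\mathcal{I}=[0,\ell]$, $m(s)=\alpha(s)=1/\ell$, $\phi=\min\{S,\ell\}/\ell$.

\noindent By \eqref{ext} and the inequality $1+s\le(1+S)(1+|S-s|)$, in both cases
\begin{equation}\label{phi}
|\nabla\phi|\le C,\qquad |\nabla\phi(x)|\le C\alpha(s)e^{10a|x-\gamma(s)|}\quad\hbox{for all }s\in\mathcal{I}.
\end{equation}
Let $T=\{x\colon{\rm dist}(x,\gamma(\mathcal{I}))\le1\}$ and
$$
\varrho_*(x)=\int_{\mathcal{I}}m(s)g(x-\gamma(s))\,ds,\qquad
b_\sigma=\nabla\ln\varrho_*-\nabla\phi,\qquad b_\mu=b_\sigma+1_T\nabla\phi .
$$
For large $\Lambda$ the integral converges by \eqref{curve}. In case (1) we have $|\nabla\ln\varrho_*|\le\Lambda$.
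In case (2) we have $|\nabla\ln\varrho_*(x)+2\Lambda x/N|\le C\Lambda$, because $|\gamma|\le CN$ on $\mathcal{I}$.
The function $e^{-\phi}\varrho_*$ solves the equation with the drift $b_\sigma$.
The next lemma shows that a probability solution for $b_\mu$ must be nearly proportional to $\varrho_*$.

\begin{lemma}\label{lem5}
Let $\varrho$ be a probability solution to $L_{I,b_\mu}^*\varrho=0$. Put $f=\sqrt{\varrho/\varrho_*}$, $\bar f(s)=\mathsf{E}_sf$ and
$\mathcal{E}=\int|\nabla f|^2\varrho_*\,dx$. If $\Lambda$ is large, then $\mathcal{E}<\infty$ and
$$
\int_{\mathcal{I}}m\,|\bar f'|^2\,ds\le\mathcal{E}\le\theta(\Lambda)\int_{\mathcal{I}}m\,\alpha^2\bar f^{\,2}\,ds,
$$
where $\theta(\Lambda)\to0$ as $\Lambda\to\infty$, uniformly in $N$.
\end{lemma}
\begin{proof}
We have $b_\mu=\nabla\ln\varrho_*+w$, where $w=0$ on $T$ and $w=-\nabla\phi$ outside $T$.
The drift is bounded in case (1) and satisfies (H) in case (2), so it belongs to $L^2(\varrho\,dx)$.
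Therefore $\varrho$ is continuous, positive and locally Sobolev, and $\nabla\ln\varrho\in L^2(\varrho\,dx)$
\cite[Sections 1.6, 1.7 and Theorem 3.1.2]{BKRS}.

With $h=f^2$ the equation reads $\int\langle\nabla\ln h-w,\nabla\varphi\rangle\varrho\,dx=0$.
Take for $\varphi$ a truncation of $\ln h$ times a cut-off function. Removing first the cut-off and then the truncation, we get
$$
4\mathcal{E}=\int|\nabla\ln h|^2\varrho\,dx\le\int|w|^2\varrho\,dx=\int_{\mathcal{I}}m\,\mathsf{E}_s(|w|^2f^2)\,ds .
$$
In particular, $\mathcal{E}<\infty$. By \eqref{poin}, \eqref{phi} and the vanishing of $w$ on $T$,
$$
\mathsf{E}_s(|w|^2f^2)\le C\Lambda^{-2}\mathsf{E}_s|\nabla f|^2+C\alpha(s)^2\bar f(s)^2\int_{|z|>1}e^{20a|z|}g\,dz .
$$
For large $\Lambda$ the first term is absorbed by $4\mathcal{E}$, which proves the upper bound.
For almost every $z$ the function $s\mapsto f(\gamma(s)+z)$ is locally absolutely continuous.
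By Fubini's theorem so is $\bar f$, and $|\bar f'(s)|\le\mathsf{E}_s|\nabla f|$. This gives the lower bound.
\end{proof}

\begin{theorem}\label{th4}
{\rm (i)} There are bounded Borel vector fields $b_\mu$ and $b_\sigma$ on $\mathbb{R}^d$ with
$|b_\mu(x)-b_\sigma(x)|\le C(1+|x|)^{-d}$
such that $L_{I,b_\sigma}^*\varrho=0$ has a probability solution, but $L_{I,b_\mu}^*\varrho=0$ has none.

{\rm (ii)} For all small $\varepsilon>0$ there are pairs $(I,b_\mu^\varepsilon)$ and $(I,b_\sigma^\varepsilon)$, satisfying {\rm (H)} uniformly in $\varepsilon$,
such that the probability solutions for $(\varepsilon I,b_\mu^\varepsilon)$ and $(\varepsilon I,b_\sigma^\varepsilon)$ obey
$$
\sup|b_\mu^\varepsilon-b_\sigma^\varepsilon|\le C\varepsilon^d,\qquad
\|\varrho_\mu^\varepsilon-\varrho_\sigma^\varepsilon\|_{L^1(\mathbb{R}^d)}\ge c>0,
$$
with $C$ and $c$ depending only on $d$.
\end{theorem}
\begin{proof}
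(i) Use the data (1). If $x\in T$, then $|x-\gamma(s)|\le1$ for some $s$.
By \eqref{phi} and \eqref{curve}, $|\nabla\phi(x)|\le C(1+s)^{-1}\le C(1+|x|)^{-d}$.
By \eqref{ext}, $e^{-\phi(x)}\le C(1+s)^{-4}e^{20a|x-\gamma(s)|}$ for all $x$ and $s$. Hence
$$
\int e^{-\phi}\varrho_*\,dx=\int_0^\infty(1+s)^2\,\mathsf{E}_se^{-\phi}\,ds<\infty,
$$
and there is a probability solution for $b_\sigma$.

Suppose that there is one for $b_\mu$. Then $\int_0^\infty(1+s)^2\bar f^{\,2}ds\le1$, so $(1+s)\bar f(s)^2\to0$ along a sequence $s\to\infty$.
Integration by parts gives Hardy's inequality
$$
\int_0^\infty\bar f^{\,2}\,ds\le4\int_0^\infty(1+s)^2|\bar f'|^2\,ds .
$$
By Lemma \ref{lem5} we have $\mathcal{E}\le4\theta(\Lambda)\mathcal{E}$. For large $\Lambda$ this forces $f$ to be constant,
which is impossible because $\varrho_*$ is not integrable.

(ii) Use the data (2). Now $\varrho_*$ is a probability density, and $|b_\mu-b_\sigma|\le C/\ell$ by \eqref{phi}.
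The probability solution for $b_\sigma$ is $\varrho_\sigma=e^{-\phi}\varrho_*/\int e^{-\phi}\varrho_*\,dx$.
By \eqref{ext}, $\mathsf{E}_s|\phi-s/\ell|\le C/\ell$ for $s\in\mathcal{I}$.
So, as $N\to\infty$, the distribution of $\phi$ under $\varrho_*\,dx$ tends to the uniform one on $[0,1]$, and
$$
\|\varrho_\sigma-\varrho_*\|_{L^1}\to c_0=\int_0^1\Bigl|\frac{e^{-t}}{1-e^{-1}}-1\Bigr|\,dt>0 .
$$
For the probability solution $\varrho_\mu$, Lemma \ref{lem5} gives $\mathcal{E}\le\theta(\Lambda)\ell^{-2}$.
By \eqref{poin} and the Poincar\'e inequality on $[0,\ell]$, the variance of $f$ under $\varrho_*\,dx$ is at most
$(C\Lambda^{-2}+\ell^2)\mathcal{E}\le C\theta(\Lambda)$. Since $\int f^2\varrho_*\,dx=1$ and $f\ge0$, it follows that
$$
\|\varrho_\mu-\varrho_*\|_{L^1}=\int|f^2-1|\varrho_*\,dx\le C\sqrt{\theta(\Lambda)} .
$$
Fix $\Lambda$ for which the right side is less than $c_0/3$. Then $\|\varrho_\mu-\varrho_\sigma\|_{L^1}\ge c_0/2$ for large $N$.

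Finally, take $N=1/\varepsilon$, $b_\mu^\varepsilon(x)=b_\mu(Nx)$ and $b_\sigma^\varepsilon(x)=b_\sigma(Nx)$.
These drifts differ from $-2\Lambda x$ by uniformly bounded fields, so (H) holds uniformly in $\varepsilon$.
The corresponding probability solutions are $N^d\varrho_\mu(Nx)$ and $N^d\varrho_\sigma(Nx)$, and the $L^1$-distance is unchanged.
\end{proof}

Together with Corollary \ref{cor}(i) for $r=1$, assertion (i) shows that for bounded drifts all perturbations of order $|x|^{-\alpha}$
preserve the existence of a probability solution if and only if $\alpha>d$.
Assertion (ii) shows that $\varepsilon^{-d}$ in Theorem \ref{th3} is optimal for every $p$.
We do not determine the optimal power for smooth drifts, or for perturbations of the diffusion matrix alone.

\section{An application to nonlinear equations}

Let $k\ge1$, and let $\mathcal{P}_k$ be the set of probability densities with finite moment of order $k$.
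It is complete for the norm $\|\varrho\|_k=\|(1+|x|^k)\varrho\|_{L^1(\mathbb{R}^d)}$. Consider the equation
\begin{equation}\label{nonl}
\varepsilon\,\partial_{x_i}\partial_{x_j}\bigl(a^{ij}(x,\varrho)\varrho\bigr)-\partial_{x_i}\bigl(b^i(x,\varrho)\varrho\bigr)=0,\qquad\varrho\in\mathcal{P}_k .
\end{equation}
By \cite[Theorem 4.1]{BS}, it is uniquely solvable if the dependence on $\varrho$ is weak enough.
The threshold there is of the order of the reciprocal of the constant in \eqref{old}, so it can be exponentially small in $1/\varepsilon$.
The same contraction argument, based on Theorem \ref{th3}, gives the correct order.

\begin{theorem}\label{th5}
Suppose that the pairs $(A(\,\cdot\,,\varrho),b(\,\cdot\,,\varrho))$ satisfy {\rm (H)} uniformly in $\varrho\in\mathcal{P}_k$, and that
$$
|A(x,\varrho_1)-A(x,\varrho_2)|+|b(x,\varrho_1)-b(x,\varrho_2)|\le\kappa(1+|x|^m)\|\varrho_1-\varrho_2\|_k
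$$
for some $\kappa,m\ge0$. There is $c>0$, depending only on $d$, $k$, $m$ and the quantities in {\rm (H)},
such that \eqref{nonl} has exactly one solution whenever $0<\varepsilon\le1$ and $\kappa\le c\varepsilon^d$.
\end{theorem}
\begin{proof}
Let $\mathcal{T}(\varrho)\in\mathcal{P}_k$ be the probability solution for the pair $(\varepsilon A(\,\cdot\,,\varrho),b(\,\cdot\,,\varrho))$.
The solutions to \eqref{nonl} are the fixed points of $\mathcal{T}$. Theorem \ref{th3} with $p=\infty$ gives
$\|\mathcal{T}(\varrho_1)-\mathcal{T}(\varrho_2)\|_k\le C\kappa\varepsilon^{-d}\|\varrho_1-\varrho_2\|_k$.
For $c<1/C$ the map $\mathcal{T}$ is a contraction.
\end{proof}

The order $\varepsilon^d$ cannot be increased, even for a constant diffusion matrix and a drift affine in $\varrho$.

\begin{example}
\rm
Take the drifts and solutions from Theorem \ref{th4}(ii). Put $\xi={\rm sign}(\varrho_\mu^\varepsilon-\varrho_\sigma^\varepsilon)$ and
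$$
b(x,\varrho)=b_\sigma^\varepsilon(x)+\int_{\mathbb{R}^d}h(x,y)\varrho(y)\,dy,\qquad
h(x,y)=\bigl(b_\mu^\varepsilon(x)-b_\sigma^\varepsilon(x)\bigr)
\frac{\xi(y)-\int\xi\varrho_\sigma^\varepsilon\,dz}{\|\varrho_\mu^\varepsilon-\varrho_\sigma^\varepsilon\|_{L^1}} .
$$
Then $|h|\le C\varepsilon^d$. So for $A=I$ the hypotheses of Theorem \ref{th5} on the coefficients hold, uniformly in $\varepsilon$, with $\kappa=C\varepsilon^d$.
However, $b(\,\cdot\,,\varrho_\sigma^\varepsilon)=b_\sigma^\varepsilon$ and $b(\,\cdot\,,\varrho_\mu^\varepsilon)=b_\mu^\varepsilon$.
Hence $\varrho_\sigma^\varepsilon$ and $\varrho_\mu^\varepsilon$ are two different solutions to \eqref{nonl}.
\end{example}

\end{document}
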